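\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{Int}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On counting homologically minimal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Massart and Parlier proved that, on a generic Finsler surface of genus $g$, the closed geodesics which extend a given minimizing multicurve with $g-1$ components grow quadratically, and they identified the constant as an area. We give a short proof, based on one intersection formula.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem we consider}

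Let $M$ be a closed oriented surface of genus $g\geq 1$ with a Finsler metric $m$. Every integer homology class has a shortest representative. It is a \emph{multicurve}, that is, a possibly empty sum of disjoint oriented simple closed geodesics with positive integer weights, and we call it \emph{minimizing}. As in \cite{MP}, the metric is \emph{generic} if each integer class contains only one minimizing multicurve.

How many closed geodesics of length at most $t$ occur in minimizing multicurves? On a hyperbolic punctured torus, McShane and Rivin \cite{McSR} obtained quadratic asymptotics by counting lattice points in the balls of a norm. Massart and Parlier \cite{MP} asked whether the growth is also quadratic on closed surfaces of any genus, and proved that it is within the following families.

Suppose $m$ is generic and fix a minimizing multicurve $\Gamma$ with $g-1$ components. Let $\mathcal G_t(\Gamma)$ consist of the closed geodesics $\alpha$ of length at most $t$, disjoint from $\Gamma$, for which $\Gamma+\alpha$ is a minimizing multicurve. Their main theorem (Theorem 3.7 in the arXiv version, Theorem \ref{main} below) is that
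$$
\lim_{t\to+\infty}\frac{\sharp\,\mathcal G_t(\Gamma)}{t^2}=\Leb \mathcal P_1(\Gamma),
$$
where $\mathcal P_1(\Gamma)$ is a plane region defined in terms of minimizing measures.

Their proof is the only one we know of. It starts from four results of \cite{BM}, which builds on \cite{Mt}. These describe the flats of the stable norm, the minimizing measures in rational classes, the simple geodesics passing near a closed one, and the geodesics asymptotic to a closed one. It then uses the classification of invariant measures of flows on the torus, and a chain of lemmas showing that a certain projection is a homeomorphism and identifying its integer points.

\subsection{The proof we give}

We need neither these results nor these lemmas. Follow a leaf of a minimizing measure until it returns to a transversal, and close it up along the transversal. The transverse measure of the closing segment is then an intersection number, so it depends only on the homology class of the measure (Lemma \ref{loop}). For a generic metric this has two consequences:
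\begin{itemize}
\item every \emph{real} class $h$ contains only one minimizing measure $\mu_h$, which therefore depends continuously on $h$ (Proposition \ref{unique});
\item if $h$ has zero intersection with a component $\gamma$ of $\Gamma$, then the only mass of $\mu_h$ in a fixed neighborhood of $\gamma$ lies on $\gamma$ itself (Proposition \ref{isolated}).
\end{itemize}
So, on the classes orthogonal to all the components of $\Gamma$, the weights of these components in $\mu_h$ are continuous. In particular they stay positive near $[\Gamma]$. Erasing $\Gamma$ from $\mu_h$ then gives a continuous parametrization of the measures that can be added to $\Gamma$, and the theorem can be read off from it.

The reduction to a lattice point count in a quotient plane is due to Massart and Parlier. Proposition \ref{unique} adapts Katok's theorem that, for a flow on a surface, an invariant measure giving no mass to periodic orbits is determined by its flux (\cite{K}, see also \cite[\S 14.7]{KH}). Loops closed up along a transversal are also the tool of that theorem. Proposition \ref{isolated} is a measure-theoretic counterpart of \cite[Proposition 5.4]{BM}, and a similar neighborhood is used in \cite{MP}. Both propositions are proved here in full. The two general facts we take from Mather theory are reproved in the appendix.

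\section{Notation and preliminaries}
\subsection{Minimizing measures}

The length of the shortest representative of an integer class extends to a convex, positively homogeneous function $\|\cdot\|$ on $H_1(M,\R)$, positive away from $0$. This is the \emph{stable norm} \cite{F,Mt}. We do not need $m$ to be reversible. The intersection form is written $\inter$.

Let $\mathcal M$ be the cone of finite nonnegative Borel measures on $T^1M$ which are invariant under the geodesic flow, with the weak$^*$ topology. A measure $\mu\in\mathcal M$ has a total mass $m(\mu)$, and a homology class $[\mu]$ defined by $\langle[\omega],[\mu]\rangle=\int\omega\,d\mu$ for closed $1$-forms $\omega$. One has $m(\mu)\geq\|[\mu]\|$, and $\mu$ is \emph{minimizing} when equality holds.

We identify a multicurve $\gamma$ with the arc length measure, counted with its weights, on the set $\dot\gamma$ of its unit tangent vectors. Its mass is then its length. The $n$-th iterate of a simple closed geodesic $\gamma$ is the closed geodesic $n\gamma$.

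Fix auxiliary distances on $M$ and $T^1M$.

\begin{theorem}[Ma\~n\'e \cite{Mn}, Mather \cite{Mr}]\label{mather}\leavevmode
\begin{itemize}
\item[(i)] If $\mu$ is minimizing, so is every $\nu\in\mathcal M$ with $\spt\nu\subset\spt\mu$.
\item[(ii)] For every $\varepsilon>0$ there is $\delta>0$ such that, for every minimizing $\mu$, two vectors of $\spt\mu$ whose base points are within $\delta$ of each other are within $\varepsilon$ of each other.
\end{itemize}
\end{theorem}

By (ii), the support of a minimizing measure projects homeomorphically onto a compact set $\Lambda\subset M$, with which we identify it. Thus $\Lambda$ is a disjoint union of simple oriented geodesics, its \emph{leaves}, whose directions vary continuously. We call it a \emph{minimizing lamination}.

\subsection{Genericity}

The next lemma is essentially observed in \cite{MP}.

\begin{lemma}\label{independent}
If $m$ is generic, the closed leaves of a minimizing lamination have linearly independent homology classes, and there are at most $g$ of them.
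\end{lemma}

\begin{proof}
If the classes were dependent, they would satisfy a nontrivial relation with integer coefficients. Moving the negative terms to the other side gives two distinct homologous multicurves. Both are minimizing by Theorem \ref{mather}(i), which contradicts genericity. Since the leaves are disjoint, their classes span an isotropic subspace, whose dimension is at most $g$.
\end{proof}

\subsection{Transversals and return loops}

A \emph{transversal} to a minimizing lamination $\Lambda$ is the interior $I$ of a smooth compact arc which the leaves cross only transversally, and always in the same direction. Every point of $\Lambda$ lies on a transversal. For small $\varepsilon$, the flow identifies $(I\cap\Lambda)\times(-\varepsilon,\varepsilon)$ with an open subset of $\Lambda$. On this flow box, any $\mu\in\mathcal M$ supported in $\Lambda$ is the product of $dt$ with a finite measure $\mu_I$ on $I$.

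Suppose the leaf through $x\in I\cap\Lambda$ first returns to $I$ at $y$. The \emph{return loop} of $x$ is the simple closed curve which follows the leaf from $x$ to $y$, then $I$ from $y$ to $x$. We write $[x,y)$ for the subarc of $I$ between these points, with $x$ included and $y$ excluded, in whichever order they lie.

\begin{lemma}\label{loop}
Let $\sigma$ be the return loop of $x$, and assume $y\neq x$. Then, for every $\mu\in\mathcal M$ supported in $\Lambda$,
$$
\mu_I\big([x,y)\big)=\big|\inter([\sigma],[\mu])\big|.
$$
\end{lemma}

\begin{proof}
Let $\lambda$ be the leaf through $x$. The other leaves meet $\sigma$ only in the interior of $[x,y)$, and all these crossings have the same sign. Choose the orientation of $M$ which makes them positive. A leaf of positive measure is closed, so by linearity there are two cases to consider.

\emph{First case: $\mu(\lambda)=0$.} Let $\omega$ be a closed $1$-form representing $\inter([\sigma],\cdot)$. For a path from $p$ to $q$ which avoids $\sigma$ at its ends, the integral of $\omega$ minus the signed number of crossings with $\sigma$ depends only on $p$ and $q$. So it equals $f(q)-f(p)$ for some function $f$. This function is bounded, being continuous on the compact surface obtained by cutting along $\sigma$. Apply this to the leaf segment of small length $\varepsilon$ starting at $p$, and integrate with respect to $d\mu(p)$. The terms in $f$ cancel by invariance, leaving
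$$
\varepsilon\inter([\sigma],[\mu])-\varepsilon\,\mu_I\big([x,y)\big)=0.
$$

\emph{Second case: $\lambda$ is closed and $\mu=\lambda$.} Now $\mu_I$ counts the points of $\lambda\cap I$. Each such point interior to $[x,y)$ is a positive crossing with $\sigma$. Moreover $\lambda$ joins $\sigma$ at $x$, on the side from which leaves enter $[x,y)$, and quits it at $y$, on the side to which they exit. This is one more positive crossing, and it accounts for the point $x$.
\end{proof}

We shall combine this with Lebesgue's differentiation theorem, in the following form. If $\rho$ is a finite Borel measure on an interval and $f\in L^1(\rho)$, then $\rho$-almost every $x$ has these two properties:
\begin{itemize}
\item[(L1)] $\rho(J)>0$ for every interval $J\ni x$ which is not a single point;
\item[(L2)] $\rho(J)^{-1}\int_J f\,d\rho\to f(x)$ as such intervals shrink to $x$.
\end{itemize}
(Reparametrizing by the distribution function of $\rho$ reduces this to the case of Lebesgue measure.)

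\subsection{Definition of $\mathcal P_1(\Gamma)$}\label{notation}

From now on $m$ is generic, and $\Gamma=\gamma_1+\dots+\gamma_{g-1}$ is a minimizing multicurve, the $\gamma_i$ being distinct simple closed geodesics. We write
\begin{itemize}
\item $V$ for the span of the $[\gamma_i]$, and $V^\perp\supset V$ for its orthogonal under $\inter$;
\item $\pi\colon V^\perp\to E:=V^\perp/V$ for the quotient map, so that $\dim E=2$ by Lemma \ref{independent};
\item $L$ for the lattice $\pi(V^\perp\cap H_1(M,\Z))$, and $\Leb$ for the Lebesgue measure on $E$ giving it covolume one;
\item $\mathcal G(\Gamma)$ for the set of closed geodesics $\alpha$ (iterates included), disjoint from $\Gamma$, such that $\Gamma+\alpha$ is a minimizing multicurve;
\item $\mathcal N$ for the set of $\nu\in\mathcal M$, with support disjoint from $\dot\Gamma$, such that $\Gamma+\nu$ is minimizing.
\end{itemize}
By Theorem \ref{mather}(i), $\mathcal N$ is a cone of minimizing measures. By (ii), the leaves of any $\nu\in\mathcal N$ avoid $\Gamma$, so $[\nu]\in V^\perp$. The classes $[\nu]$ form the set called $\mathcal F(\Gamma)$ in \cite{MP}, and the region in the theorem is
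$$
\mathcal P_1(\Gamma):=\{\pi[\nu] : \nu\in\mathcal N,\ \|[\nu]\|\leq 1\}.
$$

\section{Quadratic growth}

\begin{proposition}\label{unique}
Every $h\in H_1(M,\R)$ contains exactly one minimizing measure $\mu_h$. The map $h\mapsto\mu_h$ is continuous and positively homogeneous.
\end{proposition}

\begin{proof}
A rational class contains a minimizing measure, namely a multiple of a multicurve. If minimizing measures have classes $h_n\to h$, their masses tend to $\|h\|$. So they have limit points, all of which are minimizing in the class $h$. This gives existence, and shows that the remaining claims follow from uniqueness.

Let $\mu$ and $\mu'$ be minimizing in the class $h$. Then $\rho=\mu+\mu'$ is minimizing, since its mass is $\|2h\|$. Take a transversal $I$ to its support and write $\mu_I=f\rho_I$. By Poincar\'e's theorem, $\rho_I$-almost every $x\in I$ is recurrent. Consider such a point, which satisfies (L1) and (L2) and whose leaf is not closed. Lemma \ref{loop}, applied to shorter and shorter subarcs of $I$ around $x$, gives intervals $[x,y)$ shrinking to $x$ on which $\mu_I$ and $\mu'_I$ have the same mass. Hence $f(x)=1/2$.

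Thus $\mu$ and $\mu'$ agree outside the closed leaves. By Lemma \ref{independent} there are finitely many of these, and their classes are independent. Since $[\mu]=[\mu']$, they carry the same weights in $\mu$ and in $\mu'$.
\end{proof}

\begin{proposition}\label{isolated}
Let $\gamma$ be a minimizing simple closed geodesic. There is an open set $U\supset\dot\gamma$ in $T^1M$ such that $\mu_h(U\setminus\dot\gamma)=0$ whenever $\inter([\gamma],h)=0$.
\end{proposition}

\begin{proof}
Fix $v_0\in\dot\gamma$. Take a short open arc $I$ crossing $\gamma$ transversally at the base point of $v_0$, then a small open neighborhood $W$ of $v_0$ among the unit vectors based on $I$. We may arrange that
\begin{itemize}
\item $I$ is a transversal to every minimizing lamination with a tangent vector in $W$, by Theorem \ref{mather}(ii);
\item every geodesic starting in $W$ returns to $I$, and its return loop is homotopic to $\gamma$, by continuity of the flow.
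\end{itemize}
Let $U$ be the union of the orbits through $W$. It is open, because $W$ is a hypersurface transverse to the flow.

Let $\mu=\mu_h$ with $\inter([\gamma],h)=0$. Suppose a leaf of $\mu$ has a tangent vector in $W$, based at $x$, and let $y$ be its first return to $I$. If $y=x$, the leaf is closed, homologous to $\gamma$, and minimizing by Theorem \ref{mather}(i). It is therefore $\gamma$, by genericity. If $y\neq x$, Lemma \ref{loop} gives $\mu_I([x,y))=0$, and by (L1) such points $x$ form a $\mu_I$-null set. So the leaves in $U\setminus\dot\gamma$ form a $\mu$-null set.
\end{proof}

\begin{theorem}[Massart--Parlier]\label{main}
Let
\begin{itemize}
\item $m$ be a generic Finsler metric on a closed oriented surface of genus $g$,
\item $\Gamma=\gamma_1+\dots+\gamma_{g-1}$ be a minimizing multicurve as in \S\ref{notation},
\item $\mathcal G_t(\Gamma)$ be the set of elements of $\mathcal G(\Gamma)$ of length at most $t$.
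\end{itemize}
Then $\mathcal P_1(\Gamma)$ is a compact neighborhood of $0$ in $E$, and
$$
\lim_{t\to+\infty}\frac{\sharp\,\mathcal G_t(\Gamma)}{t^2}=\Leb\mathcal P_1(\Gamma).
$$
\end{theorem}

\begin{proof}
\emph{Step 1: the map $\mathcal N\to E$, $\nu\mapsto\pi[\nu]$, has a continuous inverse.}

If $\nu,\nu'\in\mathcal N$ have the same image, then $\nu+\sum b_i\gamma_i$ and $\nu'+\sum b'_i\gamma_i$ are homologous for suitable $b_i,b'_i\geq0$. Both are minimizing by Theorem \ref{mather}(i), so they are equal by Proposition \ref{unique}. Hence $\nu=\nu'$, and the map is injective.

Let $U_i$ be the open set given by Proposition \ref{isolated} for $\gamma_i$. For $h\in V^\perp$ we can write
$$
\mu_h=\sum_i a_i(h)\,\gamma_i+\nu_h,
$$
where $\nu_h\in\mathcal M$ vanishes on every $U_i$. If $\chi_i$ is a continuous function equal to $1$ on $\dot\gamma_i$ and to $0$ outside $U_i$, then $a_i(h)\,m(\gamma_i)=\int\chi_i\,d\mu_h$. So the $a_i(h)$, and with them $\nu_h$, are continuous on $V^\perp$.

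Since $a_i([\Gamma])=1$, all the $a_i$ are positive on a neighborhood $O$ of $[\Gamma]$ in $V^\perp$. For $h\in O$, Theorem \ref{mather}(i) gives $\nu_h\in\mathcal N$, and clearly $\pi[\nu_h]=\pi(h)$. If $s$ is a linear section of $\pi$, then $z\mapsto\nu_{[\Gamma]+s(z)}$ is thus a continuous inverse near $0\in E$. As $\mathcal N$ is a cone, this extends to a continuous, positively homogeneous inverse $z\mapsto\nu(z)$ on all of $E$.

\smallskip
\emph{Step 2: this inverse maps $L\setminus\{0\}$ onto $\mathcal G(\Gamma)$.}

Let $z=\pi(h)\neq0$ with $h\in V^\perp$ integer, and take an integer $n>0$ such that $[\Gamma]+h/n\in O$. The class $n[\Gamma]+h$ is integer, so its unique minimizing measure is a multicurve. This multicurve contains every $\gamma_i$, and erasing them leaves $\nu(z)\neq0$. It has at most $g$ components by Lemma \ref{independent}, so $\nu(z)$ is a single closed geodesic and belongs to $\mathcal G(\Gamma)$. Conversely, an element of $\mathcal G(\Gamma)$ is a nonzero element of $\mathcal N$ with integer class, so it equals $\nu(z)$ for some $z\in L\setminus\{0\}$.

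\smallskip
\emph{Step 3: counting.}

The function $\ell(z):=m(\nu(z))=\|[\nu(z)]\|$ is continuous, positively homogeneous, and positive away from $0$. By Steps 1 and 2,
$$
\mathcal P_1(\Gamma)=\{\ell\leq1\}
\qquad\text{and}\qquad
\sharp\,\mathcal G_t(\Gamma)=\sharp\big(L\cap t\,\mathcal P_1(\Gamma)\big)-1 .
$$
So $\mathcal P_1(\Gamma)$ is a compact neighborhood of $0$. Its boundary $\{\ell=1\}$ meets each ray once and hence has measure zero. Its indicator function is therefore Riemann integrable, and the Riemann sums $t^{-2}\,\sharp(L\cap t\,\mathcal P_1(\Gamma))$ converge to $\Leb\mathcal P_1(\Gamma)$.
\end{proof}

Dropping the requirement that $\alpha$ be disjoint from $\Gamma$ only adds the $O(t)$ iterates of the $\gamma_i$ to $\mathcal G_t(\Gamma)$, so the limit is the same.

\appendix
\section{Proof of Theorem \ref{mather}}

The uniformity of (ii) with respect to $\mu$ is often left implicit, so we include the usual calibration argument of weak KAM theory (see \cite{Fa}).

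Let $\mu$ be minimizing. Choose $c\in H^1(M,\R)$ such that $\langle c,h\rangle\leq\|h\|$ for all $h$, with equality at $[\mu]$. On the universal cover, with Finsler distance $d$ and base point $o$, set
$$
u(p)=\inf_{a\in\pi_1(M)}\big(\langle c,[a]\rangle+d(a\cdot o,p)\big).
$$
This is finite, because $d(a\cdot o,o)\geq\|-[a]\|\geq-\langle c,[a]\rangle$. It satisfies
$$
u(q)-u(p)\leq d(p,q)\qquad\text{and}\qquad u(a\cdot p)=u(p)+\langle c,[a]\rangle .
$$
For $v\in T^1M$, let $v^-$ and $v^+$ be the points at times $-1$ and $1$ on a lift of the geodesic of $v$. Then $D(v)=2-u(v^+)+u(v^-)$ is a well-defined, continuous, nonnegative function. Now $u$ differs from a primitive of a closed form in the class $c$ by a continuous function on $M$. So, by invariance,
$$
\int D\,d\nu=2\big(m(\nu)-\langle c,[\nu]\rangle\big)\qquad\text{for all }\nu\in\mathcal M.
$$
Taking $\nu=\mu$ shows that $D$ vanishes on $\spt\mu$. If $\spt\nu\subset\spt\mu$, we get $m(\nu)=\langle c,[\nu]\rangle\leq\|[\nu]\|$, which proves (i).

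For $v,w\in\spt\mu$ and any choice of lifts,
$$
d(v^-,w^+)+d(w^-,v^+)\geq u(w^+)-u(v^-)+u(v^+)-u(w^-)=4 .
$$
The inequality between the two ends is a closed condition on $(v,w)$ which does not involve $\mu$. If (ii) failed, compactness would give two distinct vectors satisfying it and having the same base point. Lift them to a common point. Each of the two distances is then less than $2$, since its endpoints are joined by a path of length $2$ with a corner. This contradiction proves (ii). \qed

\end{document}
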